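\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\Proof}{\smallskip\noindent{\bf Proof: }}
\newcommand{\Remark}{\smallskip\noindent{\bf Remark: }}
\newcommand{\qed}{\hfill$\Box$\smallskip}
\begin{document}
\title{The Threshold of Chaos on the Elliptical Stadium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the billiard on the elliptical stadium with semi-axes $a$ and $1$ and straight sides of length $2h$. For $1<a<\sqrt2$ there is a known length $H(a)$ below which some pantographic orbit is elliptic.

We prove that $H(a)$ is the exact threshold of chaos when $a^2\le 9/8$ or $3/2\le a^2<2$. The Lyapunov exponents are non-zero almost everywhere for $h\ge H(a)$, and the billiard map is Bernoulli for $h>H(a)$. We also obtain an explicit bound for chaos for every $a<\sqrt2$.

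Near $a^2=4/3$, on the contrary, $H(a)$ is not the threshold: an orbit of period 12 has elliptic islands above it.

The main tool is the curve of cusps of the caustics by reflection produced by sources on the focal segment.
\end{abstract}

\section{Introduction}

Cut the ellipse $x^2/a^2+y^2=1$, $a>1$, along its minor axis and insert a rectangle of length $2h$ between the two halves. The resulting table is the elliptical stadium. We call the half-ellipses its \emph{caps} and their four endpoints its \emph{junctions}, and we write $c=\sqrt{a^2-1}$.

The billiard map $T$ is a homeomorphism of the open annulus $\mathcal A$ of impacts. It preserves $d\mu=\cos\beta\,d\beta\,ds$, where $\beta$ is the angle with the normal, and it is analytic away from the junctions. We say that $T$ is \emph{chaotic} if its Lyapunov exponents are non-zero almost everywhere.

Donnay \cite{don} proved that $T$ is chaotic if $a<\sqrt2$ and $h$ is large, and asked for bounds on $h$. Markarian, Oliffson Kamphorst and Pinto de Carvalho \cite{mop} proved chaos and the K-property for $a^2<4-2\sqrt2$ and $h>2a^2c$. Del Magno and Markarian established the Bernoulli property in that region \cite{dm1}, and for Donnay's billiards \cite{dm2}.

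From the other side, Canale, Markarian, Oliffson Kamphorst and Pinto de Carvalho \cite{cana} found the length $H(a)$ at which the last of the so-called pantographic orbits ceases to be elliptic. Oliffson Kamphorst and Pinto de Carvalho \cite{op} showed that these orbits do produce islands below $H(a)$, and that islands occur for arbitrarily large $h$ if $a>\sqrt2$. The simulations in \cite{cana} suggested that chaos begins at $H(a)$, but other elliptic orbits could not be excluded. To our knowledge the threshold was not known for any $a\in(1,\sqrt2)$.

Here we prove that chaos begins exactly at $H(a)$ when
$$1<a^2\le 9/8\qquad\mbox{or}\qquad 3/2\le a^2<2,$$
and that $T$ is Bernoulli above this length (Theorem \ref{th:sharp}). In the first range $H(a)=\sqrt{a^2-1}$. In the second, $H(a)$ has infinitely many branches and tends to infinity as $a\to\sqrt2$. For every $a<\sqrt2$ we prove the Bernoulli property above an explicit length $H^+(a)$ (Theorem \ref{th:all}). Some restriction on $a$ is needed for the sharp result, because near $a^2=4/3$ there are islands with $h>H(a)$ (Theorem \ref{th:counter}).

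As in \cite{don,mop}, we apply Wojtkowski's criterion and use the elliptical caustics to bound the cones. The new point is the treatment of trajectories with a hyperbolic caustic, for which we follow the beam issued from the point where they cross the major axis. The envelope of this beam has a cusp, and the pantographic orbits lose their ellipticity precisely on the curve of these cusps. From now on $1<a<\sqrt2$, that is, $0<c<1$.

\section{Passages and flights: marks and gaps}

\subsection{Reflections on the ellipse}

For a line that meets the major axis at $(X,0)$ with angle $\theta$, let
$$J=(c^2-X^2)\sin^2\theta,\qquad \kappa=\sqrt{1+J}.$$
The quantity $J$ extends to horizontal lines and is the first integral of the elliptical billiard. If $J>0$ the line passes between the foci. If $J<0$ it is tangent to a confocal ellipse.

Consider a reflection at $P=(x,s)$, $s>0$, and put $D=1+c^2s^2$. The vector $\nu=(x/a^2,s)$ is normal to the ellipse, $|\nu|^2=D/a^2$, and the curvature is $K=a/D^{3/2}$. Let $e,e'$ be the unit vectors along the two segments of the trajectory, both directed towards $P$, and let $w,w'$ be their vertical components. Intersecting the line with the ellipse gives $e\cdot\nu=e'\cdot\nu=\kappa/a$. Thus $w,w'$ are the roots of $Dw^2-2a\kappa sw+s^2+J$, and
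\begin{equation}\label{eq:refl}
k:=\frac K{\cos\beta}=\frac a{\kappa D},\qquad e+e'=\frac{2a\kappa}D\,\nu,\qquad ww'=\frac{s^2+J}D .
\end{equation}
If $w,w'>0$, the two lines meet the major axis at distances $r=s/w$ and $r'=s/w'$ from $P$, and
\begin{equation}\label{eq:axis}
\frac1r+\frac1{r'}=2k(1+J).
\end{equation}
Points at distances $t,t'$ from $P$ on the two lines are \emph{conjugate} if $1/t+1/t'=2k$. An infinitesimal beam focused at one of them is then focused at the other.

\subsection{Marks}

A \emph{passage} is a maximal string of consecutive reflections on one cap. An impact at a junction counts as a reflection on the cap. The inner segments of a passage are its \emph{chords}, and the half-lines along which it arrives and leaves are its \emph{outer rays}. After unfolding the straight sides, two consecutive passages are joined by a segment, called a \emph{flight}. We leave aside the vertical orbits and the orbit along the major axis.

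A passage with $J>0$ has at most two reflections \cite{don}. Indeed, the normal at $P$ meets the minor axis at height $-c^2s>-1$. Both segments at $P$ descend to the focal segment, and the one to the left of the normal leaves the cap.

A \emph{marking} of a passage is the choice of a point on each chord and on each outer ray, at positive distances from the reflections, such that the two marks adjacent to each reflection are conjugate. The \emph{standard marking} is the following.
\begin{itemize}
\item If $J\le0$, we use the \emph{caustic marks}: the points of tangency with the confocal ellipse, or the foci if $J=0$.
\item If $J>0$ and there is one reflection, we use the \emph{short marks}, at distances $(1+J)r$ and $(1+J)r'$. They are conjugate by (\ref{eq:axis}).
\item If $J>0$ and there are two reflections, we use the \emph{axial marks}: the point where the chord crosses the major axis, and its two conjugates.
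\end{itemize}

To describe an outer ray, orient it towards the cap. Use the symmetries to make this cap the right half of the ellipse and the direction $(\cos\theta,\sin\theta)$, with $0\le\theta<\pi/2$. If $\theta>0$ the ray crosses the major axis at $(X,0)$, and we write its mark as
$$(-\xi,-\eta)=(X,0)-\rho\,(\cos\theta,\sin\theta).$$

For an axial mark, let $w$ refer to the chord and $w'=\sin\theta$ to the outer ray. By (\ref{eq:axis}), the distance $t$ from the mark to $P$ satisfies
\begin{equation}\label{eq:axial}
t=\frac{(1+J)s}{w'-Jw},\qquad \eta=\frac{Js(w+w')}{w'-Jw},\qquad
\frac1\rho=\frac{\kappa\,(s^{-2}+c^2)}{2a(c^2-X^2)}-\frac{\sin\theta}s .
\end{equation}
Here $t>0$, since $0<J\le c^2w'^2<w'$. A short mark has $\eta=Js$.

A caustic mark is the focus of the beam along which $J$ is constant. This gives
\begin{equation}\label{eq:caustic}
\rho=\Big(X-\frac{c^2}X\Big)\cos\theta,\qquad \xi=-X\sin^2\theta-\frac{c^2\cos^2\theta}X .
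\end{equation}
Since the ray enters the cap, $|X|\le\cot\theta$. For $X\le-c$ the expression for $\xi$ is convex in $X$, so it is at most $\max\{c,a^2\sin\theta\cos\theta\}$. Hence caustic marks satisfy
\begin{equation}\label{eq:cb}
\xi<0,\ \ 0\le\eta\le1\quad\mbox{if }X\ge c;\qquad\quad \xi\le a^2/2,\ \ \eta\le0\quad\mbox{if }X\le-c .
\end{equation}

\subsection{Gaps}

Up to symmetry, a flight goes in the direction $(\cos\theta,\sin\theta)$ from a cap centered at $(-h,-m)$ to a cap centered at $(h,m)$, where $m\ge0$ is the number of impacts with the straight sides. It receives one mark from each end. Its \emph{gap} $\gamma$ is the signed distance from the first mark to the second. Indexing the ends by $1$ and $2$,
\begin{gather}
\gamma\,(\cos\theta,\sin\theta)=(2h-\xi_1-\xi_2,\ 2m-\eta_1-\eta_2),\label{eq:gap}\\
X_1+X_2=2m\cot\theta-2h,\qquad \cot\theta\ge\frac h{m+1}.\label{eq:sum}
\end{gather}
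If $m=0$, then $\gamma=-\rho_1-\rho_2$. Horizontal flights have caustic marks with $\xi_1=\xi_2=0$, so $\gamma=2h$. We assume $\theta>0$ below.

We will use the following classical result.

\smallskip\noindent{\bf Theorem} ({\bf Wojtkowski}, \cite{woj1,woj2}) {\em If a billiard map preserves a measurable cone field, and along almost every orbit the cones are eventually mapped into the interior of the cones, then the map is chaotic.}

\begin{proposition}\label{prop:cone}
If almost every flight has a positive gap, then $T$ is chaotic.
\end{proposition}
\Proof
Call a beam \emph{unstable} on a chord or flight if it focuses between the beginning of that segment and its first mark, endpoints included. Such a beam focuses at or before the mark preceding the next reflection. By the mirror equation it is unstable on the next segment. After a positive gap it focuses strictly between the reflection and the next mark. So the unstable beams form an eventually strictly invariant cone field. \qed

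\emph{Stable} beams are defined by reversing time.

\section{The curve of cusps}

Fix $Y>0$ and turn a chord about $(Y,0)$, keeping both of its ends on the cap. The axial mark on one outer ray then runs along the envelope of the reflected rays. Let $\Lambda=r+t$ be the optical distance from $(Y,0)$ to this mark. The envelope is tangent to the rays, so Fermat's principle gives the first of the identities
\begin{equation}\label{eq:mono}
(d\xi,d\eta)=(\cos\theta,\sin\theta)\,d\Lambda,\qquad (w'-Jw)\,d\Lambda=3J\Lambda\,dw .
\end{equation}
The second follows by differentiating $\eta=Jw\Lambda=(c^2-Y^2)w^3\Lambda$, which is a consequence of (\ref{eq:axial}).

Thus the envelope has a cusp when the chord is vertical. This position of the cusp is a special case of a theorem of Bor, Spivakovsky and Tabachnikov \cite{bst}; see also \cite{usk}.

If $Y<c$, then $\xi$ and $\eta$ increase strictly as the chord turns towards the vertical. The outer ray meets the minor axis at height at most $1$, so $\xi\le(1+\eta)\cot\theta$. Therefore $\xi/(1+\eta)$ does not decrease either.

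For the vertical chord $w=1$ and $J=c^2-Y^2=a^2s^2-1$, and the cusp is
\begin{equation}\label{eq:cusp}
\eta=\frac{2s(a^2s^2-1)}{1-c^2s^2},\qquad
\xi=\frac{a\sqrt{1-s^2}\,\big((a^2+1)s^2-1\big)}{1-c^2s^2},\qquad \frac1a\le s\le1 .
\end{equation}
The next lemma is a computation, which we leave for the appendix.

\begin{lemma}\label{lem:G}
The curve (\ref{eq:cusp}) is a graph $\xi=G(\eta)$ over $[0,N]$, where $N=2c^2/(1-c^2)$. Moreover:
\begin{enumerate}
\item $G$ is strictly concave, $G(0)=c$ and $G(N)=0$;
\item if $N>1$, then $2G'(1)<G(1)$;
\item if $a^2\ge3/2$, then $|G'(1)|<G(1)-a^2/2$.
\end{enumerate}
\end{lemma}

The pantographic orbit $Pan(n,a,h)$ consists of two vertical chords, of length $l_1$, and two flights with $m=n$, of length $l_2$. The midpoint of a flight has $(\xi,\eta)=(h,n)$. The stability of the orbit is governed by $\Delta_n=(l_1k-1)(l_2k-1)$, and it ceases to be elliptic when $\Delta_n=1$ \cite{cana,op}. This equation reads $2/l_1+2/l_2=2k$. It says that the midpoints are conjugate, that is, $h=G(n)$. So the bound of \cite{cana} is
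$$H(a)=\max\{G(n):\ n\in\mathbb Z,\ 0\le n<N\}.$$
We also put
$$\overline H(a)=\max_{[0,N]}G,\qquad H^+(a)=\max\Big\{H(a),\ \frac{\overline H(a)}2+\frac{a^2}4\Big\}.$$

\begin{lemma}\label{lem:lines}
There are numbers $\sigma_m$, $m\ge1$, taking finitely many values, with $(m+1)\sigma_m<H$, such that every standard mark on an outer ray with $J>0$ satisfies
$$0<\eta\le N,\qquad \xi\le\overline H,\qquad \xi\le H+\sigma_m(\eta-m).$$
The inequalities are strict unless the passage has a vertical chord.
\end{lemma}
\Proof
For $m<N$ take $\sigma_m=G'(m)$. By concavity $G(n)-(n+1)G'(n)$ increases with $n$, and it is positive at $n=1$. Hence $(m+1)\sigma_m<G(m)\le H$. For all $m\ge N$ take one negative number $\sigma_m$ such that $G(\eta)\le H+\sigma_m(\eta-N)$ on $[0,N]$. In both cases the graph of $G$ satisfies the required inequalities.

Consider an axial mark with a non-vertical chord. The first two assertions follow by turning the chord to the vertical. Suppose that
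$$\xi-\sigma_m(1+\eta)\ \ge\ H-(m+1)\sigma_m\ >0 .$$
The left side increases strictly on the way to the cusp. This is clear if $\sigma_m\le0$. If $\sigma_m>0$, write it as $(1+\eta)\big(\frac\xi{1+\eta}-\sigma_m\big)$. So the cusp violates the third inequality, a contradiction.

For a short mark, $\eta=Js<N$. Using $|X|\le c-(c^2-X^2)/2c$ and $\sin^{-2}\theta\ge2c\cot\theta+1-c^2$, we get
$$\xi=-X+Js\cot\theta\le c-\frac J{2c}\Big(\frac1{\sin^2\theta}-2cs\cot\theta\Big)\le c\Big(1-\frac\eta N\Big)<G(\eta).$$
\qed

\section{Bounds for chaos}

\subsection{A bound for every $a<\sqrt2$}\label{sec:all}

\begin{proposition}\label{prop:all}
With the standard marking, almost every gap is positive if $h\ge H^+(a)$. If $h>H^+(a)$, all the gaps are larger than a positive constant.
\end{proposition}
\Proof
Note that $h\ge H\ge c$. There are three cases.

Suppose that $J>0$ at both ends. Then $|X_i|<c$, so $m\ge1$ by (\ref{eq:sum}). By (\ref{eq:gap}) and Lemma \ref{lem:lines},
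$$\gamma\,(\cos\theta-\sigma_m\sin\theta)\ge2(h-H),$$
strictly for almost every flight. The factor multiplying $\gamma$ is bounded, and it is positive because $\cot\theta\ge h/(m+1)>\sigma_m$.

Suppose that $J>0$ at exactly one end. By (\ref{eq:cb}) and Lemma \ref{lem:lines}, $\gamma\cos\theta\ge2h-\overline H-a^2/2$, again strictly almost everywhere.

Finally, suppose that both marks are caustic; here we only use $h\ge c$. Let $m\ge1$. By (\ref{eq:cb}), either $\xi_1,\xi_2<0$ and $\gamma>2h$, or $\eta_1+\eta_2\le1$ and $\gamma\ge1$. If $m=0$, then (\ref{eq:caustic}) and (\ref{eq:sum}) give
$$\gamma=2h\cos\theta\Big(1-\frac{c^2}{X_1X_2}\Big),\qquad\cot\theta\ge h .$$
Either $X_1X_2<0$, or $X_1X_2\ge c(2h-c)$, with equality only if $J=0$ at one end. \qed

\subsection{The case $a^2\ge3/2$}

\begin{proposition}\label{prop:big}
If $3/2\le a^2<2$, then $H^+(a)=H(a)$.
\end{proposition}
\Proof
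By concavity, $G\le G(1)+|G'(1)|$ on $[0,1]$. Likewise $G\le G(n)+|G'(1)|$ on $[n,n+1]\cap[0,N]$ for every integer $1\le n<N$. Lemma \ref{lem:G} then gives
$$\overline H\le H+|G'(1)|<H+G(1)-a^2/2\le 2H-a^2/2 .$$
\qed

\subsection{The case $a^2\le9/8$}\label{sec:small}

Now $c^2\le1/8$, so $N\le2/7$ and $H(a)=c$. Let $h\ge c$. We change the standard marking on two classes of passages. Note first that the ends of a chord through $(Y,0)$ have heights at least
\begin{equation}\label{eq:smin}
\frac{1-v}{1+v},\qquad v=\frac{Y^2}{a^2},
\end{equation}
the extreme case being a chord that starts at a junction.

\smallskip
(i) Take a passage with $J>0$ and two reflections, such that exactly one of the adjacent flights has $m=0$. At the reflection $P_1$ next to that flight we use the short marks, and at $P_2$ we continue by conjugation. By (\ref{eq:axis}), the mark on the outer ray at $P_2$ satisfies
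$$\frac\eta{s_2+\eta}=\frac w{w'}\,\frac{Js_1}{s_2-Js_1}+\frac J{1+J}\Big(1+\frac w{w'}\Big)\le\frac{1/8}{4/5-1/8}+\frac14<\frac49 .$$
We used $J\le J/w'\le c^2$, and $s_2\ge4/5$ from (\ref{eq:smin}). So this mark is well defined and has $\eta<4/5$.

\smallskip
(ii) Take a passage with a chord through $(Y,0)$, where $c\le Y\le\sqrt{2.7}\,c$. Here $J\le0$, but we use the axial marks. The following lemma, proved in the appendix, shows that this is possible.

\begin{lemma}\label{lem:ii}
A passage of class (ii) has exactly two reflections. Its outer rays have $\theta$ bounded away from $0$ and $X\le-c$, and their axial marks have $\eta\le0$ and $\xi<2c$.
\end{lemma}

\begin{proposition}\label{prop:small}
With this marking, almost every gap is positive if $h\ge c$. If $h>c$, all the gaps are larger than a positive constant.
\end{proposition}
\Proof
All marks on outer rays have $\eta<4/5$, except for caustic marks with $X\ge c$, which have $\eta\le1$ and $\xi<0$. Hence $\gamma\ge\min\{2h,1/5\}$ if $m\ge1$.

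Let $m=0$, so that $X_1+X_2=-2h$. At most one end has $J>0$. Flights with two caustic marks were treated in Proposition \ref{prop:all}. Four cases remain.

\smallskip
{\em 1. Both ends have $J\le0$, and one is of class (ii).} If the other end has $X\ge c$, then $\xi_1+\xi_2<2c\le2h$. Otherwise $\rho_1,\rho_2\le0$, and both vanish only if $X_1=X_2=-c$.

\smallskip
In the other cases one end has $J>0$. We write $X,s,\rho,\eta$ for its data. The opposite end crosses the axis at $-Z$, where $Z=2h+X>c$, and we write $\tilde s,\tilde\rho,\tilde\eta$ for its data. Then $\gamma=|\tilde\rho|-\rho$ and $\cot\theta\ge Z$. The two normalized rays are parallel, and the second is to the left of the first, so $\tilde s>s$.

\smallskip
{\em 2. The opposite end is of class (ii).} The value of $\rho$ in (\ref{eq:axial}) is larger than that of a short mark, so we may use it in either case. Then
$$\frac1\rho-\frac1{|\tilde\rho|}\ge\frac{s^{-2}+c^2}{2a}\Big(\frac1{c^2-X^2}-\frac1{Z^2-c^2}\Big)-\frac2s .$$
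With $x=c+X$ we have $Z\ge c+x$, so the bracket is at least $2/(4c^2-x^2)>1/(2c^2)$. Also $s^{-2}+c^2\ge a^2/s$. The right side therefore exceeds $(a/(4c^2)-2)/s>0$, and $\gamma>0$.

In cases 1 and 2, $\theta$ stays in a compact subinterval of $(0,\pi/2)$, and $X_1,X_2$ are bounded. If $h>c$, the inequalities remain strict on the closure of these sets of flights. This gives a uniform bound.

\smallskip
{\em 3. A short mark faces a caustic mark.} We have $\rho\le(c^2-X^2)\sin\theta$ and $\sin\theta\le\cos\theta/Z$. By (\ref{eq:caustic}),
$$\gamma\ge\frac{\cos\theta}Z\,(Z^2+X^2-2c^2)>\frac{2\cos\theta}Z\,(h^2-c^2),$$
and $\cos\theta/Z$ is bounded below.

\smallskip
{\em 4. An axial mark with $J>0$ faces a caustic mark.} Because of (i), both flights adjacent to the passage with $J>0$ have $m=0$. Let its chord cross the axis at $(Y,0)$. We claim that $Y>2c/3$.

Take the end of the chord nearer to the minor axis. Since its flight has $m=0$, its outer ray meets the line $y=-1$ at an abscissa not larger than $-2h\le-2c$. Turn the chord to the vertical. The reflection point moves to the right, and the ray turns about its mark, which lies above $y=-1$. So this abscissa decreases. For the vertical chord, by (\ref{eq:refl}), it equals
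$$Y-\frac{2s(1+s)Y}{s^2+J}.$$
If $Y\le2c/3$, then $s(1-s)\le Y^2<2J$, and this number exceeds $-3Y\ge-2c$. This proves the claim. Comparing with the cusp (\ref{eq:cusp}), we obtain
$$\eta\le\frac{2(c^2-Y^2)}{1-c^2}<\frac{80}{63}\,c^2<1.27\,c^2 .$$

Now follow the opposite ray. It is parallel to the first one and hits the cap higher, so its reflection is turned to the right with respect to the chord above. The reflected line therefore descends and meets the axis at some $\tilde Y>c$.

This line has $|dx/dy|\le\tilde Y$. If it goes to the left, this is because $|dx/dy|\le Y<c$. If it goes to the right, it is because the line meets the minor axis at height at least $1$. Were $\tilde Y\le\sqrt{2.7}\,c$, the line would contain a chord of the cap, and the passage would be of class (ii). Hence $\tilde Y^2>2.7c^2$. Writing $\tilde J$ for the value of $J$ in this passage, (\ref{eq:caustic}) and $\cot\theta\ge Z$ give
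$$|\tilde\eta|\ge(Z^2-c^2)\sin^2\theta=|\tilde J|\ge\frac{\tilde Y^2-c^2}{1+\tilde Y^2}>\frac{1.7\,c^2}{1.3375}>1.271\,c^2 .$$
So $\gamma\ge|\tilde\eta|-\eta>c^2/1000$. \qed

\section{Ergodicity}

In this section we use the marking of \S\ref{sec:all} or \S\ref{sec:small}, and assume that all the gaps are at least $g>0$. The argument follows the scheme of Sinai and Chernov \cite{sc} and of Liverani and Wojtkowski \cite{lw}, with the estimates supplied by the marks. The letter $C$ denotes various constants.

Along a chord or flight, a beam has an affine transverse displacement $u$, with derivative $\dot u$. At a reflection, up to a common sign, $u$ is continuous and $\dot u$ changes by $-2ku$. For an unstable beam, let $Q_n$ be the value of $|u\dot u|$ at the second mark of its $n$-th flight.

\begin{lemma}\label{lem:Q}
There is $\lambda>1$ such that $Q_{n+1}\ge\lambda^2Q_n$. Moreover, $|u|+|\dot u|\le C\sqrt{Q_{n+1}}$ along the $n$-th flight.
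\end{lemma}
\Proof
The distances from a reflection to its marks are bounded by a constant $C_0$. This is clear for caustic marks and for passages with one reflection. The other markings depend continuously on a chord that ranges over a compact set, so their distances are bounded both above and below.

If the beam focuses at distance $z$ before a mark, then $|u\dot u|=z\dot u^2$ there. At the first mark of a flight $z\le C_0$, so the gap multiplies $|u\dot u|$ by at least $1+g/C_0$. Across a reflection with marks at distances $t$ and $t'$, it is multiplied by $(1+z/t)\,t'/f\ge1$, where $f\le t'$ is the new focusing distance. This proves the first assertion.

On the $n$-th flight $g\dot u^2\le Q_n$, and $|u|\le C_0|\dot u|$ at its beginning. Since $u$ is affine, it remains to show that $|u|$ at the first reflection of a passage is at most a constant times $|u|$ at the last one.

On each chord, the ratio of the final to the initial value of $|u|$ is at least the same ratio for the beam focused at the marks. So it suffices to consider that beam. For markings that are not caustic, compactness applies. For caustic marks, the beam is the Hamiltonian field of $J=c^2\sin^2\theta-p^2$, where $p$ is the distance from the line to the center of the ellipse. It has $|\dot u|=2p$. Hence $|u|=(p+p')\kappa D/a$ at a reflection, where $p,p'$ refer to the two segments. A chord has $p\ge|\cos\theta|$ and $p\ge c|\sin\theta|$, so $p\ge c/a$. As $p\le a$, $1\le D\le a^2$ and $\kappa$ is constant, the values of $|u|$ along the passage are uniformly comparable. \qed

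We will use the theory of Katok and Strelcyn \cite{ks}, which applies to this piecewise analytic billiard. Almost every point has local stable and unstable manifolds, and these families are absolutely continuous. By Lemma \ref{lem:Q}, their tangents are stable and unstable beams. If all powers of $T$ are ergodic, then $T$ is a K-system, and it is Bernoulli by \cite{ch,ow}.

Let $\chi$ be the indicator function of a set invariant under some power of $T$. Absolute continuity yields Hopf's argument in the following form. Let $A$ and $B$ have positive measure, and suppose that the unstable manifold of each point of $A$ crosses the stable manifold of each point of $B$ transversally. Then $\chi$ is constant almost everywhere on $A\cup B$.

Identify $\mathcal A$ with the set of oriented lines that meet the interior of the table. In the coordinates $(q,\theta)$, signed distance to the origin and direction, $\mu$ is the area and $dq/d\theta$ is the position of the focus of a beam.

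Consider the lines that cross a vertical segment $\Sigma$ of the rectangle at an interior point. Let $S_n^-$ be the set of those whose past trajectory hits a junction within $n$ flights, define $S_n^+$ likewise for the future, and put $S^\pm=\bigcup_nS_n^\pm$. Locally only boundedly many impacts are involved in $S_n^\pm$. So this set is locally semialgebraic, a finite union of analytic arcs and points. An arc of $S^-$ is tangent to the beam issued from a junction, which is unstable. An arc of $S^+$ is tangent to a stable beam. Thus the arcs are transversal, and $S^+\cap S^-$ is countable.

\begin{lemma}\label{lem:local}
If a line $z_0$ crosses $\Sigma$ and $z_0\notin S^+\cap S^-$, then $\chi$ is constant almost everywhere near $z_0$.
\end{lemma}
\Proof
By symmetry, assume $z_0\notin S^-$.

\smallskip
{\em Step 1: directions.} Let two unstable beams focus at distances $\zeta_1,\zeta_2$ before the second mark of a flight. Their Wronskian is constant, and it equals $|\zeta_1-\zeta_2|/\sqrt{\zeta_1\zeta_2}$ times the geometric mean of their values of $Q$. So this quotient, which is at most $C_0/g$, is divided by at least $\lambda^2$ at each flight.

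Near $z_0$, therefore, all beams that were already unstable $n$ flights ago focus within $C\lambda^{-2n}$ of each other. One of them is the beam issued from the beginning of that earlier flight, and its focus varies continuously near $z_0$. The stable beams focus at least $g$ further on. Taking $n$ large, we find affine coordinates and a small square $O$ around $z_0$ with the following property. In $O$, the unstable manifolds and the arcs of $S^-$ have slope at most $1/10$ with respect to the horizontal. The stable manifolds and the arcs of $S^+$ have slope at most $1/10$ with respect to the vertical. In $O$ the quantity $\sqrt Q$ is comparable to the length of an unstable vector.

\smallskip
{\em Step 2: short manifolds.} Fix $n_0$ and a small $\delta>0$. We claim that there is a set $E$, with $\mu(E)\le C\lambda^{-n_0}\delta$, such that the following holds for $z\in O\setminus E$. The unstable manifold of $z$ extends a horizontal distance $100\delta$ on each side, unless it first meets $S^-_{n_0}$ or $\partial O$. The same is true for the stable manifold, the vertical direction and $S^+_{n_0}$.

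For almost every $z$, recurrence gives arbitrarily large $j$ such that $T^{-j}z$ lies in $O$ and has a local unstable manifold of a size independent of $j$. By Lemma \ref{lem:Q}, the image of this manifold under $T^j$ is as long as we wish, unless it is cut by a junction.

Suppose that it is first cut within distance $100\delta$, by a junction at an end of the $n$-th previous flight. As we move along the manifold, the distance from the line of that flight to the junction changes at the rate $|u|$, evaluated at the foot of the perpendicular. This foot is within $2a$ of the end of the flight. By Lemma \ref{lem:Q}, the $n$-th previous flight of $z$ passes within $C\lambda^{-n}\delta$ of the junction. The lines passing within $\varepsilon$ of a given point have measure $O(\varepsilon)$, and $\mu$ is invariant. Summing over $n>n_0$, and reversing time, proves the claim.

\smallskip
{\em Step 3: good squares.} Decompose $(S_{n_0}^+\cup S_{n_0}^-)\cap O$ into finitely many compact arcs, possibly reduced to points, any two of which share only finitely many points. Divide a smaller concentric square $O'\subset O$ into squares of side $\delta$. Call such a square $R$ \emph{good} if the concentric square $\widehat R$ of side $1000\delta$ meets at most one arc and $\mu(\widehat R\cap E)<\mu(R)/2$.

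The squares $\widehat R$ meeting two arcs lie along the arcs and accumulate only at finitely many points as $\delta\to0$. So the number of bad squares is at most $C\lambda^{-n_0}/\delta+o(1/\delta)$.

Let $R$ be good, and let $3R$ be the concentric square of side $3\delta$. By symmetry, assume that the arc meeting $\widehat R$, if there is one, belongs to $S_{n_0}^+$. It is almost vertical. So one of the two horizontal translates of $R$ by $\pm40\delta$, call it $R'$, is at distance more than $20\delta$ from it. The stable manifolds of the points of $R'\setminus E$ extend vertically at least $10\delta$ each way. They are therefore crossed by the unstable manifolds of all points of $3R\setminus E$. By Hopf's argument, $\chi$ equals a constant $\chi_R$ almost everywhere on $3R\setminus E$.

Let $\chi_\delta$ be equal to $\chi_R$ on each good square $R$, and to $0$ on the bad ones. Adjacent good squares have the same constant. Hence the total variation of $\chi_\delta$ in $O'$ is at most $C\lambda^{-n_0}+o(1)$. Moreover, $\chi_\delta\to\chi$ in $L^1(O')$. By lower semicontinuity, the total variation of $\chi$ in $O'$ is at most $C\lambda^{-n_0}$ for every $n_0$. So it vanishes. \qed

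\begin{proposition}\label{prop:bern}
If all the gaps are at least $g>0$, then $T$ is Bernoulli.
\end{proposition}
\Proof
Every non-vertical orbit crosses some segment $\Sigma$ at an interior point. Since $T$ is a measure preserving homeomorphism, Lemma \ref{lem:local} shows that $\chi$ is locally constant, almost everywhere, near all points of $\mathcal A$ outside an exceptional set. That set consists of a countable set and the two disjoint compact segments formed by the vertical orbits. Its complement is connected, so $\chi$ is constant almost everywhere. Thus all powers of $T$ are ergodic. \qed

Propositions \ref{prop:cone}, \ref{prop:all} and \ref{prop:bern} prove the following.

\begin{theorem}\label{th:all}
For every $1<a<\sqrt2$, the billiard map is chaotic if $h\ge H^+(a)$, and Bernoulli if $h>H^+(a)$.
\end{theorem}

\section{Elliptic islands and the threshold}

To pass from elliptic orbits to islands we use, as in \cite{op}, a result of Herman.

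\smallskip\noindent{\bf Theorem} ({\bf Herman}, see \cite{fk}) {\em An elliptic fixed point of a smooth area preserving map, with Diophantine rotation number, is surrounded by a set of positive measure of invariant circles, on each of which the map is smoothly conjugate to a rotation.}

\smallskip
A map with such an island is neither chaotic nor ergodic.

\subsection{Below $H(a)$}

Choose $n$ with $G(n)=H(a)$. By \cite[Lemmas 2 and 5]{op}, $\Delta_n$ is a positive, strictly increasing, analytic function of $h$, and it equals $1$ at $h=H(a)$. The trace of the return map of $Pan(n,a,h)$ is $(4\Delta_n-2)^2-2$. So for almost every $h<H(a)$ this orbit is elliptic with Diophantine rotation number. Together with Theorem \ref{th:all} and Propositions \ref{prop:cone}, \ref{prop:big}, \ref{prop:small} and \ref{prop:bern}, this gives the main result.

\begin{theorem}\label{th:sharp}
Let $1<a^2\le9/8$ or $3/2\le a^2<2$. The billiard on the elliptical stadium is chaotic for every $h\ge H(a)$ and Bernoulli for every $h>H(a)$. For almost every $h<H(a)$ it has elliptic islands of positive measure. In the first range of $a$, the threshold is $H(a)=\sqrt{a^2-1}$.
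\end{theorem}

\subsection{Above $H(a)$}

Let $a^2=4/3$. Then $N=1$ and $H(a)=c=0.57735\ldots$

We construct a path with no impacts on the straight sides. It starts at the midpoint of a vertical chord of the left cap and goes down to $P_1$, at height $-s_1$. It then flies to the right cap, which it hits at $P_2$, at height $s_2$, and at $P_3$, at height $-s_3$. Finally it travels horizontally to the vertical axis of the table. The path is perpendicular to an axis of symmetry at each end, so its mirror images form an orbit of period 12.

Take $s_3$ as the parameter. Put $\kappa=\sqrt{1-s_3^2}$ and $D_i=1+s_i^2/3$. Let $w$ be the vertical component of the direction of $P_2P_3$, and let $\theta$ be the angle of $P_1P_2$. By (\ref{eq:refl}),
$$w=\frac{2a\kappa s_3}{D_3},\qquad l_2=|P_2P_3|=\frac{2a\kappa}{1+w^2/3},\qquad s_2=l_2w-s_3,$$
$$\sin\theta=\frac{2a\kappa s_2}{D_2}-w,\qquad s_1^2=\frac{3(1+\sin\theta)}{7-\sin\theta},$$
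$$2h=(s_1+s_2)\cot\theta-a\sqrt{1-s_1^2}-a\sqrt{1-s_2^2}.$$
The point $P_2$ lies on the cap, away from the junction, provided that $aw>\kappa$.

The successive lengths along the path are $s_1$, $l_1=(s_1+s_2)/\sin\theta$, $l_2$ and $l_3=a\kappa+h$. At the reflections, $k_1=1/(s_1D_1)$, $k_2=a/(\kappa D_2)$ and $k_3=a/(\kappa D_3)$. The path acts on $(u,\dot u)$ by
$$M=F_{l_3}R_{k_3}F_{l_2}R_{k_2}F_{l_1}R_{k_1}F_{s_1},\qquad
F_l=\begin{pmatrix}1&l\\0&1\end{pmatrix},\quad R_k=\begin{pmatrix}1&0\\-2k&1\end{pmatrix}.$$
Half a period consists of these factors followed by the same ones in reverse order. Its trace is $4\Delta-2$, where $\Delta=M_{11}M_{22}$. The formulas give the following rounded values.
$$\begin{array}{c|ccccc}
s_3&w&s_2&\sin\theta&s_1&h\\\hline
0.418&0.82869&0.99672&0.74220&0.91390&0.58151\\
0.420&0.83137&0.99614&0.73747&0.91231&0.58682
\end{array}$$
$$\begin{array}{c|cccccc}
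s_3&l_1&l_2&l_3&2k_1&2k_2&2k_3\\\hline
0.418&2.57427&1.70718&1.63050&1.71184&1.90973&2.40223\\
0.420&2.58785&1.70339&1.63474&1.71611&1.91223&2.40341
\end{array}$$
In both rows $aw>0.95>\kappa$. In the first, $M_{11}\approx-6.119$, $M_{22}\approx-0.1474$ and $\Delta\approx0.902$. In the second, $M_{11}\approx-6.237$, $M_{22}\approx-0.1872$ and $\Delta\approx1.168$.

So for $s_3$ near $0.418$ the orbit is elliptic and $h>H(a)$. Both $h$ and $\Delta$ are non-constant analytic functions of $s_3$, and Herman's theorem applies for almost every such $s_3$. All these properties persist under a small change of $a$. We have proved:

\begin{theorem}\label{th:counter}
For every $a$ in an open interval containing $\sqrt{4/3}$, there is a set of positive measure of lengths $h>H(a)$ for which the billiard has an elliptic island of period 12.
\end{theorem}

\Remark For $9/8<a^2<3/2$ our results place the threshold between $H(a)$ and $H^+(a)$, but do not determine it in general. In Theorem \ref{th:sharp} we have not proved ergodicity at $h=H(a)$ itself, nor the existence of islands for a null set of lengths $h<H(a)$.

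\section{Appendix}

\subsection{Proof of Lemma \ref{lem:G}}

Put $z=s^2\in[1/a^2,1]$ and
$$U=5-(6+2c^2)z+c^2(2+c^2)z^2,$$
$$V=(3a^2z-1)(1-c^2z)+2c^2z(a^2z-1)>0 .$$
Differentiating (\ref{eq:cusp}) gives
$$\frac{d\eta}{ds}=\frac{2V}{(1-c^2z)^2},\qquad \frac{d\xi}{d\eta}=\frac a2\sqrt{\frac z{1-z}}\;\frac UV .$$
So the curve is a graph, and its endpoints are $(\eta,\xi)=(0,c)$ and $(N,0)$. The derivative of the slope with respect to $z$ has the sign of
$$UV+2z(1-z)(U_zV-UV_z)=(1-c^2z)(1+c^2z)^2\big((3+c^2)z-5\big)<0 .$$
This proves property 1.

The equation $\eta=1$ is equivalent to $a^2=(1+s)^2/\big(s^2(2s+1)\big)$, whose right side decreases with $s$. Hence $a^2<2$ implies $s>0.785$, and $a^2\ge3/2$ implies $s<0.933$. Eliminating $a$, we find
$$\frac{G'(1)}{G(1)}=\frac{1-A(s)}{1+s},\qquad A(s)=\frac{s^2}{1-s^2}\cdot\frac{s}{1+3s+s^2}\cdot(1-s+s^2),$$
$$1-\frac{a^2}{2G(1)}=B(s),\qquad B(s)=1-\frac1{2\sqrt{(1-s^2)(2s+1)}} .$$
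On $(1/2,1)$ each factor of $A$ increases, and $B$ decreases. We have the following rounded values.
$$\begin{array}{c|cccc}
s&0.785&0.85&0.9&0.933\\\hline
A&0.2638&0.4519&0.7742&1.2590\\
B&0.4965&0.4224&0.3145&0.1793
\end{array}$$
Thus $G'(1)/G(1)<0.413$ for all $s>0.785$, which is property 2. On the three intervals of the table, $|G'(1)|/G(1)$ is less than $0.413$, $0.297$ and $0.137$ respectively. In each case it is less than $B$, which is property 3. \qed

\subsection{Proof of Lemma \ref{lem:ii}}

Here $v=Y^2/a^2\le0.3$. By (\ref{eq:smin}), both ends of any chord through $(Y,0)$ have $s^2\ge(7/13)^2>0.28$, while $|J|\le1.7c^2<0.22$. So by (\ref{eq:refl}), $w'$ is bounded below by a positive constant, and the other segment at each end descends to the axis.

The normal meets the axis between the foci, and the chord is to its right. Hence the other segment crosses the axis at $X\le-c$, and it leaves the cap. Formula (\ref{eq:axial}) gives $t>0$ and $\eta\le0$.

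If $Y=c$, then $\xi=c$. Let $Y>c$. By (\ref{eq:mono}), $\xi$ increases as the chord turns away from the vertical. So it suffices to consider a chord with one end at a junction. On the outer ray through that junction, $\xi=Y(1+\eta)\le Y$.

At the other end we have
$$s=\frac{1-v}{1+v},\qquad x=Y(1+s),\qquad w^2=\frac1{1+Y^2},\qquad\kappa=aw .$$
By (\ref{eq:refl}),
$$\frac1t=\frac2{wD}-\frac ws,\qquad \cos\theta=wY\Big(\frac{2(1+s)}D-1\Big).$$
Substituting in $\xi=t\cos\theta-x$, we get
$$\frac\xi Y=\frac{D-2s(1+s)Y^2}{2s(1+Y^2)-D}=\frac{a^2-(2+6c^2)v+5a^2v^2}{1-c^2+4c^2v-(3+c^2)v^2-2a^2v^3},$$
where the denominators are positive because $t>0$. So $\xi<\frac65Y$ is equivalent to
$$\Pi=1-11c^2+(10+54c^2)v-(43+31c^2)v^2-12(1+c^2)v^3>0 .$$
For fixed $v$, the polynomial $\Pi$ is affine in $c^2$, and $v/3\le c^2\le v/(1-v)$. At the upper end, $\Pi=1-v>0$. At the lower end,
$$\Pi=1+\tfrac{19}3v-25v^2-\tfrac{67}3v^3-4v^4 .$$
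This is concave for $v\ge0$ and positive at $v=0$ and at $v=0.3$. Therefore $\xi<\frac65\sqrt{2.7}\,c<2c$. \qed

\end{document}
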